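\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathbb M}
\newcommand{\og}{\overline g}
\newcommand{\cA}{\mathcal A}

\begin{document}

\noindent{\Large CONFORMAL CONTINUATIONS AND CAUSAL STRUCTURE\\[3pt]
IN MULTISCALAR-TENSOR GRAVITY}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the surfaces on which the coefficient $f$ of the scalar curvature vanishes in $D$-dimensional theories with any number of scalar fields. The main result needs no symmetry and no restriction on the potential. If $f>0$ on a Cauchy surface of a smooth solution, and a mild kinetic condition and the null energy condition hold, then the Einstein frame is globally hyperbolic and can be continued only through a smooth spacelike hypersurface, from which no signal returns. Thus $f$ stays positive outside black holes, and a continuation cannot open a traversable wormhole. Two further theorems restrict the regions with $f<0$ that are present from the start. Finally, a static, spherically symmetric scalar vacuum with $D\ge4$ and any set of internal factor spaces contains at most one transition sphere. This extends the no-hair, no-soliton and causal structure theorems to multiscalar Jordan frames with no prior assumption on the sign of $f$ at finite radii.
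\end{abstract}

\section{Introduction}

Scalar fields accompany almost every attempt to embed general relativity (GR) in a larger theory. They appear as dilatons, as sizes of extra dimensions, or as a way of rewriting curvature-nonlinear Lagrangians. The curvature then enters the action with a field-dependent factor $f$. This description, a Jordan frame, is conformal to the Einstein frame wherever $f\ne0$. At a zero of $f$ the Einstein metric is singular, while the Jordan metric may be regular and may extend further. One then speaks of a \emph{conformal continuation} (CC) through a \emph{transition surface} \cite{B02}. Known examples are the black hole with a conformal scalar field \cite{BBM} and the wormholes of Refs.~\cite{WH}.

Bronnikov and Melnikov \cite{BM} examined how CCs affect four theorems on static, spherically symmetric scalar vacuum. In the Einstein frame, with normal scalar fields and a potential $V$, these theorems read as follows \cite{B01,BFM}.
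\begin{description}\itemsep0pt
\item[A.] If $V\ge0$, an asymptotically flat black hole has constant scalars and the Tangherlini metric outside the horizon.
\item[B.] If $V\ge0$, there is no nontrivial asymptotically flat solution with a regular centre.
\item[C.] There are no wormholes, whatever the potential.
\item[D.] For any potential, the horizons are arranged as in vacuum GR with a cosmological constant.
\end{description}
Their central conclusion, based on \cite{B02}, is that for one scalar field Statement D survives any number of CCs. They left open the properties of CCs with several scalars and factor spaces, as well as the general Jordan-frame analogues of A and B.

Later no-go theorems mostly assume either the sign of $f$ or a high symmetry. Wormholes were excluded for $f>0$ in Refs.~\cite{BS}, where zeros of $f$ were also studied under spherical symmetry. Ref.~\cite{FFKP} avoids such zeros by bounding the field range. Butcher \cite{But} allowed $f$ to change sign and proved that no static, spherically symmetric wormhole has $f>0$ at both ends; he asked what happens without these symmetries. No-hair theorems for nonminimal coupling were obtained for a range of coupling constants \cite{MB} and for particular potentials \cite{Hod}; see the review \cite{YD}. The time evolution towards $f=0$ has been studied mainly in homogeneous cosmology, where anisotropy generally makes it singular \cite{Star}; see also \cite{FL,GV}. We know of no result that locates the zeros of $f$ in a general solution.

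The main purpose of this paper is to obtain such a result, and with it a causal structure theorem for CCs that needs no symmetry. Sec.~2 gives the equations and four new statements. The main one is proved in Sec.~3. Sec.~4 treats transition surfaces that are present from the start. Sec.~5 returns to spherical symmetry and settles the two questions left open in \cite{BM}.

\section{Multiscalar-tensor theories}

\subsection{Jordan and Einstein frames}

We use the signature $(-+\cdots+)$, put $d=D-2\ge2$, and consider the action
\begin{equation}\label{act}
S=\int d^Dx\sqrt{|g|}\,\bigl[f(\phi)R-h_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b-2U(\phi)+L_m\bigr].
\end{equation}
The functions $f,h_{ab},U$ are smooth on the target space. A \emph{solution} is a connected space-time $\M$ on which the metric and the scalars are smooth, including at the zeros of $f$. The metric equations are
\begin{equation}\label{eq}
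fR_{\mu\nu}=\nabla_\mu\nabla_\nu f+h_{ab}\,\partial_\mu\phi^a\partial_\nu\phi^b+T_{\mu\nu}+\Theta g_{\mu\nu},
\qquad \Theta=\frac{\Box f+2U-T^\alpha_\alpha}{d}.
\end{equation}
The matter is assumed to obey the null energy condition, $T(k,k)\ge0$ for null $k$. This admits the antisymmetric forms of $p$-brane models, with arbitrary positive dilatonic couplings. \emph{Scalar vacuum} means $T_{\mu\nu}=0$.

Where $f\ne0$, the Einstein metric $\og=|f|^{2/d}g$ has the Ricci tensor
\begin{align}
\overline R_{\mu\nu}&=\gamma_{ab}\,\partial_\mu\phi^a\partial_\nu\phi^b+\frac{T_{\mu\nu}}f+\frac{2U-T^\alpha_\alpha}{d\,f}\,g_{\mu\nu},\label{ein}\\
\gamma_{ab}&=\frac{h_{ab}}f+\frac{d+1}{d}\,\frac{\partial_af\,\partial_bf}{f^2}.\label{gam}
\end{align}
The scalars are normal (not ghosts) if $\gamma_{ab}$ is positive-definite.

The main theorem needs much less than this. We ask that, on each compact set of vectors $X$ tangent to the target space, there be a constant $C$ with
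\begin{equation}\label{kin}
h(X,X)\ge-C\bigl(|f|+|df(X)|\bigr).
\end{equation}
This restricts the theory only near the zeros of $f$. It holds in each of the following cases.
\begin{enumerate}\itemsep0pt
\item[(a)] $h_{ab}$ is nonnegative and $f$ is arbitrary. This covers the parametrization $h\equiv1$ of \cite{BM}, positive-definite $\sigma$-models, and $F(R)$ gravity, where $f=F'(R)$ and $h=0$.
\item[(b)] At the zeros of $f$ one has $df\ne0$, and $h$ is nonnegative on the kernel of $df$.
\end{enumerate}
To check (b), take $f$ as one of the target coordinates. The block of $h$ belonging to the remaining coordinates is then bounded below by $-C|f|$, and all other terms of $h(X,X)$ contain the factor $df(X)$. By (\ref{gam}), case (b) includes every theory in which $f$ has only simple zeros and the scalars are normal for $f>0$.

\subsection{Four statements on conformal continuations}

We continue the lettering of \cite{BM}. The symbols $J^\pm$ and $I^\pm$ denote the causal and chronological future and past.

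\begin{description}
\item[E. Causal structure without symmetry.]
{\sl Assume (\ref{kin}), and let $U$ be arbitrary. Let $\M$ be a globally hyperbolic solution with $f>0$ on a smooth spacelike Cauchy hypersurface $\Sigma$. Let $\M_+$ be the connected component of $\{f>0\}$ containing $\Sigma$. Then:

(i) if $p\in J^+(\Sigma)$ lies in $\M_+$ or on its boundary, all points of $J^-(p)\cap J^+(\Sigma)$ other than $p$ lie in $\M_+$, and likewise with time reversed;

(ii) $\M_+$ is globally hyperbolic, with the Cauchy hypersurface $\Sigma$;

(iii) $\partial\M_+$ is either empty or a smooth spacelike hypersurface, on which $f=0$ and $\nabla f\neq0$.}

\item[F. Static solutions without spatial symmetry.]
{\sl Consider a scalar vacuum with $g=-N^2dt^2+q$, where $N>0$, the metric $q$ and the scalars are defined on a connected noncompact manifold $\mathbb X$. Let $U\ge0$ on the solution, and put $f_-=\max(-f,0)$. If $Nf_-^{1/d}\to0$ as one leaves the compact subsets of $\mathbb X$, then $f>0$ everywhere or $f\equiv0$.}

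\item[G. Lifetime of a region with $f<0$.]
{\sl In a globally hyperbolic scalar vacuum, let $\cA$ be a component of $\{f<0\}$ with $g(\nabla f,\nabla f)>0$ on $\partial\cA$. Suppose that at all points of $\cA$ the matrix $\gamma_{ab}$ is nonnegative and
\begin{equation}\label{pot}
U\ge\frac{d(d+1)}{2L^2}\,|f|^{D/d},\qquad L={\rm const}>0 .
\end{equation}
Then every timelike curve in $\cA$, with Jordan-frame proper time $\tau$, satisfies $\int|f|^{1/d}d\tau\le\pi L$.}

\item[H. Spherical symmetry.]
{\sl Consider a scalar vacuum with the metric (\ref{ds}) below, $d_0\ge2$, in which $f$ does not vanish on a whole radial interval. Let $f,h_{ab},U$ be otherwise arbitrary. Then $f$ has at most one zero. The function $B=-g_{tt}/r^2$ has at most one critical point, which is its strict global maximum, and a zero of $f$ can lie only there. Statement D holds.}
\end{description}

Statements F and H impose no condition on $h_{ab}$. The exclusion made in H is necessary: where $f\equiv0$ and the scalars are constant, Eq.~(\ref{eq}) says nothing about the metric.

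\section{Causal structure without symmetry}

\subsection{Light rays near a zero of $f$}

The key fact is that a light ray cannot touch the set $f=0$ from the positive side.

\medskip\noindent
{\bf Lemma.} {\sl Assume (\ref{kin}). Let $y(s)$, $0\le s\le s_1$, be the value of $f$ along an affinely parametrized null geodesic. If $y\ge0$ and $y(0)=\dot y(0)=0$, then $y\equiv0$.}

\medskip\noindent
{\bf Proof.} Contract (\ref{eq}) twice with the tangent vector $k$. The term $\Theta$, which contains the potential, drops out:
\begin{equation}\label{null}
\ddot y=y\,R(k,k)-h(\dot\phi,\dot\phi)-T(k,k).
\end{equation}
The segment is compact, so $R(k,k)$ is bounded on it and (\ref{kin}) applies. Hence $\ddot y\le C(y+|\dot y|)$ for some $C>0$. The function $w=\max(\dot y,0)$ is Lipschitz. It satisfies $\dot y\le w$ and, almost everywhere, $\dot w\le C(y+w)$. Therefore
\[
\frac{d}{ds}(y+w)\le(C+1)(y+w).
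\]
Since $y+w$ is nonnegative and vanishes at $s=0$, Gronwall's inequality gives $y+w\equiv0$. $\square$

\subsection{Proof of Statement E}

We use the following standard facts \cite{BEE}. In a globally hyperbolic space-time the causal relation is closed, a spacelike Cauchy hypersurface is acausal, and
\[
K_p=J^-(p)\cap J^+(\Sigma)
\]
is compact. Also, a point of $J^-(p)\setminus I^-(p)$ other than $p$ is joined to $p$ by a null geodesic. Define
\[
P=\{p\in J^+(\Sigma):\ f>0\ \text{on}\ K_p\}.
\]
Then $\Sigma\subset P$, and $K_p\subset P$ for all $p\in P$. In particular, $P$ is connected.

\smallskip
\emph{Step 1: $P$ is open in $J^+(\Sigma)$.} Suppose that $p_n\to p\in P$ and that there are points $z_n\in K_{p_n}$ with $f(z_n)\le0$. Choose $p'\in I^+(p)$. For large $n$ the $z_n$ lie in the compact set $K_{p'}$, so a subsequence converges to a point $z$. Closedness of the causal relation gives $z\in K_p$, while $f(z)\le0$. This contradicts $p\in P$.

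\smallskip
\emph{Step 2: the past of a limit point.} Let $p\notin\Sigma$ belong to the closure of $P$. Each point of $I^-(p)\cap J^+(\Sigma)$ lies in the past of some point of $P$, so $f>0$ there. Each point of $K_p\setminus\Sigma$ is a limit of such points. Thus $f\ge0$ on $K_p$.

Follow any past-directed null geodesic from $p$ until it meets $\Sigma$. This segment lies in $K_p$, so $f\ge0$ on it, and $f>0$ at its end on $\Sigma$. A zero of $f$ inside the segment would be a minimum, with $\dot f=0$. By the Lemma, $f$ would then vanish all the way to $\Sigma$, which is false. These geodesics cover $K_p\setminus I^-(p)$, and so
\begin{equation}\label{key}
f>0\quad\text{on}\quad K_p\setminus\{p\}.
\end{equation}
If $f(p)=0$, the Lemma also forbids $\dot f=0$ at $p$. In that case
\begin{equation}\label{hopf}
k^\mu\partial_\mu f>0\quad\text{for every past-directed null vector $k$ at $p$}.
\end{equation}

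\emph{Step 3: identification of $\M_+$.} By (\ref{key}), a limit point of $P$ at which $f>0$ belongs to $P$. Let $P^-$ be the set defined like $P$ with time reversed. The union $P\cup P^-$ is connected, open, and closed in $\{f>0\}$. It therefore equals $\M_+$.

Now let $p$ be as in Step 2 and $z\in K_p\setminus\{p\}$. Then $K_z\subset K_p\setminus\{p\}$, so $z\in P$ by (\ref{key}). This proves (i). Every inextendible causal curve in $\M$ meets $\Sigma$ exactly once. By (i), its part between $\Sigma$ and any of its points in $\M_+$ stays in $\M_+$. This proves (ii).

\smallskip
\emph{Step 4: the boundary.} At a point $p\in\partial\M_+$ to the future of $\Sigma$ we have $f(p)=0$, so (\ref{hopf}) holds. A covector that is positive on the whole past null cone is nonzero and timelike. Near $p$, the set $f=0$ is thus a smooth spacelike hypersurface. In a small neighbourhood of $p$ its side $f>0$ is connected and meets $\M_+$, so this side lies in $\M_+$. Hence the hypersurface coincides locally with $\partial\M_+$. The past boundary is treated in the same way, and (iii) follows. $\square$

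\medskip
If $f>0$ only on an open part of $\Sigma$, the statement can be applied to the domain of dependence of each component of that part.

\subsection{Black holes and wormholes}

Keep the assumptions of Statement E. Let $\mathcal U\subset J^+(\Sigma)$ be a closed set formed by the future-inextendible world lines of distant observers, starting on $\Sigma$, and suppose that $f>0$ on $\mathcal U$. To the future of $\Sigma$, the exterior region is $I^-(\mathcal U)$ and the event horizon is $\partial I^-(\mathcal U)$.

\medskip\noindent
{\bf Corollary 1.} {\sl To the future of $\Sigma$, one has $f>0$ in the exterior region and on the event horizon. All zeros of $f$ in $J^+(\Sigma)$ lie strictly behind the horizon.}

\medskip
Indeed, $\mathcal U\subset\M_+$, so the exterior lies in $\M_+$ by (i). The horizon then lies in the closure of $\M_+$. Each of its points has a later horizon point on the same null generator, so (i) applies once more.

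\medskip
The topological censorship theorem \cite{FSW} concerns globally hyperbolic, asymptotically flat space-times with $R(k,k)\ge0$ for null $k$. It says that each causal curve from past to future null infinity can be deformed into the asymptotic region. In particular, no such curve joins two different ends. It cannot be applied to the Jordan metric, which need not obey this inequality.

\medskip\noindent
{\bf Corollary 2.} {\sl Suppose in addition that $\gamma_{ab}$ is nonnegative where $f>0$, that the asymptotic regions of $\M$ belong to $\M_+$, and that $\og$ is asymptotically flat there in the sense of \cite{FSW}. Then topological censorship holds in the whole of $\M$, even if $f$ changes sign.}

\medskip
By (i), a causal curve whose ends lie in $\M_+$ never leaves $\M_+$. The space-time $(\M_+,\og)$ is globally hyperbolic by (ii), and $\overline R(k,k)\ge0$ there by (\ref{ein}). So the theorem of \cite{FSW} applies to this curve. This answers the question of \cite{But} for all wormholes that would develop from data with $f>0$.

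\medskip
The boundary in (iii) can be nonempty. Take $D=4$, $h=1$, $f=1-\phi^2/6$ and $U=0$. This theory has the familiar solution
\[
g=(1-\eta)^2(-d\eta^2+d\vec x^{\,2}),\qquad \phi=\sqrt6\,\frac{1+\eta}{1-\eta},\qquad f=-\frac{4\eta}{(1-\eta)^2},\qquad\eta<1 .
\]
The Einstein frame collapses at $\eta=0$, and the Jordan frame crosses this spacelike surface smoothly.

\section{Transition surfaces present from the start}

The transition surfaces of the solutions \cite{BBM,WH} are timelike. By Statement E, such solutions cannot develop smoothly from data with $f>0$. We now ask when they can exist at all.

\subsection{Static solutions: proof of Statement F}

Let $\nabla$ and $\Delta$ refer in this subsection to the metric $q$. We have $R^t_t=-\Delta N/N$ and $\Box f=N^{-1}\nabla\cdot(N\nabla f)$, while the $\binom tt$ component of the space-time Hessian of $f$ is $\nabla N\cdot\nabla f/N$. The $\binom tt$ component of (\ref{eq}) becomes
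\begin{equation}\label{tt}
\nabla\cdot\Bigl(f\nabla N+\frac Nd\nabla f\Bigr)=-\frac2d\,UN .
\end{equation}
Put $u=Nf_-^{1/d}$. Where $f<0$, Eq.~(\ref{tt}) reads
\[
\nabla\cdot\bigl(|f|^{1-1/d}\,\nabla u\bigr)=\frac2d\,UN\ge0 .
\]
If $u\not\equiv0$, then $u$ attains a positive maximum on a nonempty compact set. By the strong maximum principle \cite{GT}, this set is also open. It would thus be the whole of $\mathbb X$, which is noncompact. Hence $f\ge0$.

Next, regard (\ref{tt}) as a linear inequality for $f$:
\[
N\Delta f+(d+1)\nabla N\cdot\nabla f+d\,(\Delta N)f\le0 .
\]
The strong maximum principle for nonnegative supersolutions holds for any sign of the last coefficient. It gives $f>0$ or $f\equiv0$. $\square$

\medskip
The boundary condition is met if $f>0$ near spatial infinity and $f$ is bounded near the horizons, where $N\to0$. The horizons may be disconnected or degenerate. Even a divergence $f_-=o(N^{-d})$ is allowed, and this rate is sharp. The black hole of \cite{BBM} has $d=2$, $U=0$, $N=1-m/r$ and $f=1-m^2/(r-m)^2$, so that $u\to1$ at the horizon. It escapes the theorem at exactly the limiting rate.

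\subsection{Time-dependent solutions: proof of Statement G}

By (\ref{ein}) and (\ref{pot}), every $\og$-unit timelike vector $v$ in $\cA$ satisfies
\begin{equation}\label{ric}
\overline R(v,v)\ge\frac2d\,U|f|^{-D/d}\ge\frac{D-1}{L^2}.
\end{equation}
The Lorentzian Myers argument \cite{BEE} then shows that a timelike geodesic which is longest among nearby timelike curves with the same ends has length at most $\pi L$. The difficulty is that $\cA$, having a timelike boundary, is not globally hyperbolic. We must show that a longest curve exists and avoids the boundary.

Let $c$ be a timelike curve in $\cA$ from $p$ to $p'$. The set $K=J^+(p)\cap J^-(p')$, taken in $\M$, is compact. Choose a smooth time function $t$ with timelike gradient, and normalize future causal vectors by $v(t)=1$. Over $K$ these vectors form a compact set. On $\cA$ define
\[
\chi=\ln|f|+\lambda t,\qquad\lambda={\rm const}>0 .
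\]

\emph{Step 1: a barrier.} We claim that there are $\lambda$ and $\varepsilon>0$ such that, at the points of $\cA\cap K$ with $|f|<\varepsilon$,
\begin{equation}\label{bar}
\overline\nabla^2\chi(v,v)<0\quad\text{for every causal $v$ with $v(\chi)=0$}.
\end{equation}
Write $\og=e^{2\omega}g$ with $\omega=d^{-1}\ln|f|$. Then
\[
\overline\nabla^2\chi(v,v)=\nabla^2\chi(v,v)-2v(\omega)v(\chi)+g(\nabla\omega,\nabla\chi)\,g(v,v).
\]
The condition $v(\chi)=0$ means $v(f)=-\lambda f$. Eliminating $\nabla^2f$ by means of (\ref{eq}), we obtain
\begin{align}
\overline\nabla^2\chi(v,v)={}&-\lambda^2+\lambda\nabla^2t(v,v)+R(v,v)+\frac{h(X,X)}{|f|}\nonumber\\
&+\frac{g(v,v)}{d\,f^2}\Bigl[g(\nabla f,\nabla f)+\lambda f\,g(\nabla f,\nabla t)-f(\Box f+2U)\Bigr],\label{hess}
\end{align}
where $X^a=v(\phi^a)$. The points of $\cA\cap K$ with small $|f|$ are close to $\partial\cA\cap K$, so $g(\nabla f,\nabla f)$ is bounded below there by a positive constant. For fixed $\lambda$ and small $\varepsilon$, the square bracket is therefore positive and the last term is nonpositive.

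At the same points we can choose a bounded target vector $e$ with $df(e)=1$. The vector $Y=X+\lambda fe$ satisfies $df(Y)=0$. Since $\gamma(Y,Y)\ge0$ and $f<0$, Eq.~(\ref{gam}) gives $h(Y,Y)\le0$. Consequently,
\[
h(X,X)=h(Y,Y)-2\lambda f\,h(e,X)-\lambda^2f^2h(e,e)\le C\lambda|f|+C\lambda^2f^2 ,
\]
with $C$ independent of $\lambda$. After enlarging $C$, the right-hand side of (\ref{hess}) is at most
\[
-\lambda^2+C(1+\lambda)+C\lambda^2|f| .
\]
Choosing first a large $\lambda$ and then a small $\varepsilon$ proves (\ref{bar}).

\smallskip
\emph{Step 2: a longest curve.} Take $\chi_0$ so negative that $\chi>\chi_0$ on $c$, and that $\chi\le\chi_0$ implies $|f|<\varepsilon$ on $\cA\cap K$. The set
\[
K_0=\{x\in\cA\cap K:\ \chi(x)\ge\chi_0\}
\]
is compact. By the limit curve theorem and the upper semicontinuity of length \cite{BEE}, there is a causal curve $\Gamma$ from $p$ to $p'$ in $K_0$ of greatest $\og$-length.

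By (\ref{bar}), along a causal $\og$-geodesic in $\cA\cap K$ the function $\chi$ has no interior minimum with a value $\le\chi_0$. Take two nearby points of $\Gamma$ in a convex normal neighbourhood of $\og$. The causal geodesic joining them lies in $K$, and by the last remark it lies in $K_0$. It is the unique longest causal curve between these points in that neighbourhood, so it coincides with the arc of $\Gamma$.

Thus $\Gamma$ is a geodesic. It is timelike because it is not shorter than $c$. The same remark shows that $\chi>\chi_0$ along $\Gamma$. All nearby timelike curves from $p$ to $p'$ therefore lie in $K_0$ and are not longer than $\Gamma$. By (\ref{ric}), the length of $\Gamma$, and hence that of $c$, is at most $\pi L$. $\square$

\medskip
Suppose now that the solution is stationary or periodic in time, and that $\partial\cA$ has a component which is compact modulo the time translations. The nearby level sets $f=-\varepsilon$ are timelike and share this property. An invariant unit timelike vector field tangent to such a set has complete integral curves, along which $\int|f|^{1/d}d\tau$ is infinite. So such solutions are excluded. Since $\M$ may be taken to be a globally hyperbolic black hole exterior, this covers rotating configurations, with no assumption on axial symmetry, ergoregions or the fields at the horizon.

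As an example, take $D=4$, $h=1$, $f=1-\xi\phi^2$ and $U=\mu(\phi^2-\phi_0^2)^2$, with $\mu>0$, $\xi\ge1/6$ and $\xi\phi_0^2\le1$. Then $f^2\gamma=1+\xi(6\xi-1)\phi^2>0$, and $U\ge\mu f^2/\xi^2$ where $f<0$. Statement G holds with $L=\xi\sqrt{3/\mu}$. The solutions \cite{BBM,WH} show that (\ref{pot}) cannot be weakened to $U\ge0$.

\section{Theories with multiple factor spaces}

\subsection{Global properties: proof of Statement H}

Consider the metric
\begin{equation}\label{ds}
ds^2=-A\,dt^2+\frac{d\rho^2}{A}+r^2d\Omega_{d_0}^2+\sum_{i\ge2}e^{2\beta^i}ds_i^2 .
\end{equation}
Here $A$, $r>0$, $\beta^i$ and $\phi^a$ are smooth functions of $\rho$ on an interval. The internal metrics $ds_i^2$, if any, have dimensions $d_i$ and Ricci tensors $K_i(d_i-1)\,ds_i^2$. We put $\sigma=\sum d_i\beta^i$ and $B=A/r^2$.

Take any one of the factor spaces, with the scale factor $a(\rho)$ and with Ricci tensor equal to $\kappa$ times its own metric. Along this factor, the mixed components of $R_{\mu\nu}$ and of $\nabla_\mu\nabla_\nu f$ are $\kappa/a^2-\Box\ln a$ and $\nabla\ln a\cdot\nabla f$, respectively. Eq.~(\ref{eq}) gives
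\begin{equation}\label{fac}
\nabla^\mu(f\,\nabla_\mu\ln a)=f\kappa/a^2-\Theta .
\end{equation}
For time, $a=|A|^{1/2}$ and $\kappa=0$. For the sphere, $a=r$ and $\kappa=d_0-1$. Subtracting these two equations, we find
\begin{equation}\label{Q}
Q'=-2(d_0-1)\,fe^\sigma r^{d_0-2},\qquad Q:=fe^\sigma r^{d_0+2}B' ,
\end{equation}
where the prime denotes $d/d\rho$. This also holds at the zeros of $A$, being the same combination of equations in Eddington--Finkelstein coordinates. Equivalent relations without internal spaces appear in \cite{B02,But}. Butcher integrated his version between two zeros of $f$, and we extend that idea to all zeros of $Q$.

By Rolle's theorem and (\ref{Q}),
\begin{equation}\label{rolle}
\text{$Q$ cannot vanish at both ends of an interval inside which $f\ne0$.}
\end{equation}
Suppose that $Q$ has two zeros $\rho_1<\rho_2$. Choose a component of the nonempty open set $\{f\ne0\}\cap(\rho_1,\rho_2)$. Each of its ends is $\rho_1$, $\rho_2$ or a zero of $f$, so $Q$ vanishes at both ends. This contradicts (\ref{rolle}). Hence $Q$ has at most one zero, and every zero of $f$ or of $B'$ must be that point.

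If $Q$ has no zero, then $f\ne0$ and $B$ is strictly monotonic. If $Q(\rho_0)=0$, then for $\rho\ne\rho_0$
\begin{equation}\label{Bp}
B'(\rho)=-\frac{2(d_0-1)}{fe^\sigma r^{d_0+2}}\int_{\rho_0}^{\rho}fe^\sigma r^{d_0-2}\,d\rho .
\end{equation}
On each side of $\rho_0$ the sign of $f$ is fixed and cancels in (\ref{Bp}). So $B'>0$ for $\rho<\rho_0$ and $B'<0$ for $\rho>\rho_0$, and $\rho_0$ is the strict global maximum.

It follows that there are only four possibilities: no horizon; one simple horizon; two simple horizons enclosing one static region; or one degenerate horizon between two nonstatic regions. This is Statement D. $\square$

\medskip
Thus the chains of several CCs contemplated in \cite{B02,BM} do not occur when $d_0\ge2$. The infinite chain constructed in \cite{B02} has $d_0=1$, for which the right-hand side of (\ref{Q}) vanishes. Moreover, if there is a static region, the transition sphere must be its unique photon sphere, so it is never inside a black hole. It cannot coexist with a regular centre, where $B\to+\infty$.

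\subsection{Extended no-go theorems}

Define the effective potential
\[
W=U-\frac f2\sum_{i\ge2}K_id_i(d_i-1)e^{-2\beta^i}.
\]
By a flat asymptotic we mean one at which $f$ tends to a positive constant and $\og$ is asymptotically flat in the sense of \cite{BFM}.

\medskip\noindent
{\bf Corollary 3.} {\sl Consider a scalar vacuum (\ref{ds}), $d_0\ge2$, in a theory with $\gamma_{ab}$ positive-definite where $f>0$. No sign of $f$ is assumed at finite radii.

(A) If $W\ge0$, an asymptotically flat black hole with fields regular at the horizon has constant $\phi^a$ and $\beta^i$ and the Tangherlini metric outside the horizon.

(B) If $W\ge0$, there is no nontrivial asymptotically flat solution with a regular centre.

(C) If (\ref{kin}) holds, there is no wormhole with two flat asymptotics, whatever the potential.}

\medskip\noindent
{\bf Proof.} Multiply Eq.~(\ref{fac}) for time by $d_0$, and add Eq.~(\ref{fac}) for each internal space multiplied by $d_i$. Using $d\cdot\Theta=\Box f+2U$, one obtains Eq.~(\ref{tt}) in the external $(d_0+2)$-dimensional space-time, with $d,f,U$ replaced by $d_0,\,fe^\sigma,\,We^\sigma$. The proof of Statement F then gives $f>0$ outside the horizon in case (A), and everywhere in case (B). A zero of $f$ on the horizon would, by Statement H, be the maximum of $B$. This is impossible because $B=0$ on the horizon and $B>0$ outside it.

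In case (C), a maximal interval with $f<0$ would be bounded by two zeros of $f$, contrary to (\ref{rolle}). So $f\ge0$, and the Lemma applied to a radial light ray gives $f>0$.

In all three cases the map to $\og$ is therefore regular. It leads to $D$-dimensional GR with the $\sigma$-model metric $\gamma_{ab}$, and the reduced Einstein-frame potential is a positive multiple of $W$. Statements A--C for this system are proved in \cite{BFM}. $\square$

\medskip
For $D=4$ and quadratic couplings, part (C) is contained in \cite{But}. Part (A) shows that admitting CCs does not by itself defeat the no-hair theorem. The counterexample \cite{BBM} depends on the divergence of its scalar field.

\subsection{An example and an observable effect}

The sign of the potential is essential in Statement F and in Corollary 3(A). Take $D=4$, $h=1$ and $f=1-\phi^2/6$. The usual inverse method, with $r=\rho$ and $x=\phi/\sqrt6=1/\rho$, gives
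\begin{align*}
A&=4\rho-1-4\rho^2\ln(1+1/\rho),\\
U&=12\ln(1+x)-12x+4x^2-x^4+2x^2\,\frac{1-x}{1+x}.
\end{align*}
These functions satisfy (\ref{tt}), (\ref{Q}) and the radial equation (\ref{null}). The scalar equation then follows from the Bianchi identity. The metric is asymptotically flat, and $f$ changes sign at $\rho=1$, where $A=3-4\ln2>0$. There is one simple horizon at some $\rho<1$, and $\phi$ is finite on it. The potential is negative at the transition sphere. So a regular black hole can carry the single CC allowed by Statement H.

A transition sphere also affects light propagation. Let $B$ have a positive maximum at $\rho_0$, and let $f$ vanish there to a finite order $n$, with $n=0$ meaning $f\ne0$. Eq.~(\ref{Bp}) gives $B''(\rho_0)=-2(d_0-1)/[(n+1)r^4]$. The circular photon orbit has the squared frequency $\Omega^2=B$ and the squared Lyapunov exponent $\lambda_L^2=-A^2B''/(2B)$ \cite{Card}. Hence
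\[
\frac{\lambda_L^2}{\Omega^2}=\frac{d_0-1}{n+1}.
\]
This ratio is independent of the potential, of the kinetic terms and of the conformal frame. A simple transition sphere halves it relative to the Tangherlini value.

\section{Concluding remarks}

The earlier causal structure theorem for CCs required one scalar field, a static metric and spherical symmetry. Statement E needs none of these. For a smooth solution that starts with $f>0$, a continuation can only attach new regions beyond a spacelike surface, and nothing in them can influence an observer who stays in the Einstein frame. The two frames then have the same exterior region and the same event horizon. Under spherical symmetry, Statement H gives the complete list of horizon arrangements for any number of scalars and factor spaces.

The limits of these results should be noted. Statement E concerns solutions that remain smooth, so it does not exclude a curvature singularity at which $f\to0$. Statement G is mainly of use for one scalar field and for $F(R)$ gravity, because with several fields and positive-definite $h_{ab}$ the matrix $\gamma_{ab}$ has negative directions where $f<0$. Finally, we have not decided whether, for an arbitrary potential, a nonspherical wormhole with $f>0$ at both ends can contain a region with $f<0$ that has existed at all times.

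\begin{thebibliography}{99}\itemsep0pt
\bibitem{B02} K.A. Bronnikov, {\it J. Math. Phys.} {\bf 43}, 6096 (2002); gr-qc/0204001.
\bibitem{BBM} N.M. Bocharova, K.A. Bronnikov and V.N. Melnikov, {\it Vestn. Mosk. Univ., Fiz. Astron.} No.~6, 706 (1970); J.D. Bekenstein, {\it Ann. Phys.} {\bf 82}, 535 (1974).
\bibitem{WH} K.A. Bronnikov, {\it Acta Phys. Pol.} {\bf B4}, 251 (1973); C. Barcel\'o and M. Visser, {\it Class. Quantum Grav.} {\bf 17}, 3843 (2000).
\bibitem{BM} K.A. Bronnikov and V.N. Melnikov, Conformal frames and $D$-dimensional gravity, gr-qc/0310112.
\bibitem{B01} K.A. Bronnikov, {\it Phys. Rev.} {\bf D 64}, 064013 (2001).
\bibitem{BFM} K.A. Bronnikov, S.B. Fadeev and A.V. Michtchenko, Scalar fields in multidimensional gravity. No-hair and other no-go theorems, gr-qc/0212065.
\bibitem{BS} K.A. Bronnikov and A.A. Starobinsky, {\it JETP Lett.} {\bf 85}, 1 (2007); K.A. Bronnikov, M.V. Skvortsova and A.A. Starobinsky, arXiv:1005.3262.
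\bibitem{FFKP} J.R. Fliss, B. Freivogel, E.-A. Kontou and D. Pardo Santos, arXiv:2309.10848.
\bibitem{But} L.M. Butcher, Traversable wormholes and classical scalar fields, arXiv:1503.04145.
\bibitem{MB} A.E. Mayo and J.D. Bekenstein, {\it Phys. Rev.} {\bf D 54}, 5059 (1996); gr-qc/9602057.
\bibitem{Hod} S. Hod, arXiv:1911.08371; arXiv:2002.05903.
\bibitem{YD} S. Yazadjiev and D. Doneva, arXiv:2505.01038.
\bibitem{Star} A.A. Starobinsky, {\it Sov. Astron. Lett.} {\bf 7}, 36 (1981).
\bibitem{FL} V. Faraoni and N. Lanahan-Tremblay, arXiv:0808.1943.
\bibitem{GV} D. Glavan and D.M.J. Vokrouhlick\'y, arXiv:2606.11453.
\bibitem{BEE} J.K. Beem, P.E. Ehrlich and K.L. Easley, {\it Global Lorentzian Geometry}, 2nd ed. (Dekker, 1996); B. O'Neill, {\it Semi-Riemannian Geometry} (Academic Press, 1983); for smooth time functions, A.N. Bernal and M. S\'anchez, {\it Commun. Math. Phys.} {\bf 257}, 43 (2005).
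\bibitem{FSW} J.L. Friedman, K. Schleich and D.M. Witt, {\it Phys. Rev. Lett.} {\bf 71}, 1486 (1993).
\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Ch.~3.
\bibitem{Card} V. Cardoso, A.S. Miranda, E. Berti, H. Witek and V.T. Zanchin, {\it Phys. Rev.} {\bf D 79}, 064016 (2009).
\end{thebibliography}

\end{document}
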